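\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\ve}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the limit theorems for the white noise PAM]{A short proof of the limit theorems for the one-dimensional parabolic Anderson model with white noise potential}
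\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\partial_t u=\partial_x^2u+\xi u$ on the line, started from $1$, with $\xi$ a spatial white noise. Kim, Kim and Yi showed that the integral of $u(t,\cdot)$ over an interval of length $\exp(\alpha^3t^3/24)$ obeys a weak law of large numbers if $\alpha>1$, a central limit theorem if $\alpha>2$, and an $\alpha$-stable limit theorem if $0<\alpha<2$. We give a short proof of all three results, with the same explicit centering and scaling. The sharp tail of the principal eigenvalue is deduced from the classical formula for the density of states by comparing intervals of different lengths. The spectral gap and the $L^1$ norm of the ground state are deduced from a sum-of-squares identity, after the noise is split into a square-integrable part and a uniformly small part.

\medskip
\noindent{\it Keywords:} parabolic Anderson model, Anderson Hamiltonian, stable limit laws, Keller's inequality

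\noindent{\it MSC 2020:} Primary 60H15, 60F05; secondary 60H25, 60K37.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

\subsection{The problem}

Let $\xi$ be a Gaussian white noise on $\bR$. The parabolic Anderson model (PAM) with flat initial data is the equation
\begin{equation}\label{eq:PAM}
\partial_tu=\partial_x^2u+\xi u\quad\text{on }(0,\infty)\times\bR,\qquad u(0,\cdot)=1 .
\end{equation}
Let $W$ be an independent Brownian motion with generator $\partial_x^2$, and let $\omega_t$ be its occupation density at time $t$. The symbols $\dP,\dE$ refer to the noise, and $\dP_x,\dE_x$ refer to $W$ started at $x$. We interpret $\int_0^t\xi(W_s)\,ds$ as the Wiener integral $\xi(\omega_t)$, which, given $W$, is centered Gaussian with variance $\|\omega_t\|_2^2$. All its exponential moments are finite \cite{Che14}, that is,
\begin{equation}\label{eq:expmom}
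\dE_0\exp\bigl(\theta\|\omega_t\|_2^2\bigr)<\infty\qquad\text{for all }\theta,t>0 .
\end{equation}
By the solution of \eqref{eq:PAM} we mean the stationary field
\[
u(t,x):=\dE_x\bigl[e^{\xi(\omega_t)}\bigr].
\]

For large $t$, the moments of $u(t,x)$ come from rare high peaks. The behavior of a spatial integral of $u(t,\cdot)$ therefore depends on how many such peaks the domain contains. Ben Arous, Bogachev and Molchanov \cite{BABM05} described the resulting transition from stable to Gaussian fluctuations for sums of independent random exponentials. Ben Arous, Molchanov and Ram\'irez \cite{BAMR19} obtained stable limits for the lattice PAM with Weibull potential. For \eqref{eq:PAM}, the transition was established by Kim, Kim and Yi \cite{KKY26}, whose proof is the only one we know.

Their stable limit theorem rests on two facts about the operator $-\partial_x^2-\xi$ on a long interval. The first is the lower tail of its lowest eigenvalue, up to a factor $1+o(1)$. Earlier work had given the Gumbel limit law \cite{McK94} and the exponential rate of the tail \cite{HL23}. The second is the value of the $L^1$ norm of the ground state on this tail event. The shape of the ground state for typical noise had been found in \cite{DL20}.

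In \cite{KKY26}, the first fact is proved by a quantitative renewal analysis of the Riccati diffusion, supported by a series of exit time estimates. The second is proved by combining a tail bound for the second eigenvalue, a Poincar\'e inequality, a mesh of localization centers, the classification of Gagliardo--Nirenberg optimizers, a compactness argument, and the Borell--TIS inequality. The purpose of this paper is to give a proof that needs none of these steps.

\subsection{Main results}

Fix $\alpha>0$, write $Q_r:=(-r/2,r/2)$, and put
\begin{equation}\label{eq:L}
L(t):=\exp\Bigl(\frac{\alpha^3t^3}{24}\Bigr),\qquad U(t):=\int_{Q_{L(t)}}u(t,x)\,dx .
\end{equation}
The three theorems below are those of \cite[Section~1.2]{KKY26}.

\begin{theorem}[Weak law of large numbers]\label{thm:WLLN}
If $\alpha>1$, then $U(t)/\dE U(t)\to1$ in probability as $t\to\infty$.
\end{theorem}

\begin{theorem}[Central limit theorem]\label{thm:CLT}
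If $\alpha>2$, then $(U(t)-\dE U(t))/\sqrt{\Var U(t)}$ converges in law to $\mathcal N(0,1)$ as $t\to\infty$.
\end{theorem}

The centering at $\alpha=1$ involves a single block of a partition of $Q_{L(t)}$. Define
\begin{equation}\label{eq:blocks}
n(t):=\lfloor L(t)e^{-t}\rfloor,\qquad \ell(t):=\frac{L(t)}{n(t)}\sim e^t,\qquad U_0(t):=\int_{Q_{\ell(t)}}u(t,x)\,dx,
\end{equation}
and, for every $p>0$,
\begin{equation}\label{eq:B}
B_p(t):=\frac{\pi}{2}\Bigl(\frac{4\pi}{pt}\Bigr)^{1-1/p}\exp\Bigl(\frac{p^2t^3}{16}\Bigr).
\end{equation}

\begin{theorem}[Stable limit theorem]\label{thm:stable}
Let $0<\alpha<2$ and
\[
A(t):=\begin{cases}
0,&\alpha<1,\\
\ell(t)^{-1}\,\dE[U_0(t)\,;\,U_0(t)\le B_1(t)],&\alpha=1,\\
\dE u(t,0),&\alpha>1.
\end{cases}
\]
As $t\to\infty$, the law of $(U(t)-L(t)A(t))/B_\alpha(t)$ converges to the totally asymmetric $\alpha$-stable law with characteristic function $e^{\Psi_\alpha}$, where
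\begin{equation}\label{eq:Psi}
\Psi_\alpha(z):=\begin{cases}
-\Gamma(1-\alpha)\,|z|^\alpha\exp\bigl(-\tfrac{i\pi\alpha}{2}\sgn z\bigr),&\alpha\ne1,\\[3pt]
iz(1-\gamma_{\mathrm E})-\tfrac\pi2|z|-iz\log|z|,&\alpha=1.
\end{cases}
\end{equation}
Here $\gamma_{\mathrm E}$ is Euler's constant, and $-\Gamma(1-\alpha)=\Gamma(2-\alpha)/(\alpha-1)$ for $1<\alpha<2$.
\end{theorem}

We keep the framework of \cite{BAMR19,KKY26}. The integral $U(t)$ is compared with a sum of $n(t)$ independent copies of $Z$, the mass of the Dirichlet solution on one block. When $Z$ is large, it is close to $\|\varphi_1\|_1^2e^{t\Lambda_1}$, where $(\Lambda_1,\varphi_1)$ is the top eigenpair of $\partial_x^2+\xi$ on the block. The simplification comes from three observations.

First, a classical formula gives the mean length $m(a)$ that an interval must reach before $\Lambda_1$ exceeds $a$. Cut the half-line into windows of length $\ell$, each of which has $\Lambda_1>a$ with probability $P$. The first such window lies at mean distance about $\ell/P$, so we expect $P\approx\ell/m(a)$. Disjoint windows prove one inequality, and slightly overlapping windows prove the other (Theorem~\ref{thm:tail}). The overlap is handled by the IMS localization formula, as in \cite{GK00,HL23}. In \cite{HL23} that formula carries information from small boxes to large ones. We use it in the opposite direction.

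Second, after rescaling, the noise on the \emph{whole} block is a function $V$ of controlled $L^2$ norm plus a uniformly small remainder, outside a negligible event. We never have to locate the peak. A deterministic identity then shows that a function of nearly maximal energy nearly solves a first-order differential equation and nearly equals $\sqrt{|V|}/2$ in absolute value. This gives both the spectral gap and the value of $\|\varphi_1\|_1$ (Theorem~\ref{thm:shape}).

Third, we estimate the exceptional event in $L^p$. Markov's inequality then bounds the tail of $Z$ at all levels at once (Proposition~\ref{prop:Z}), so truncated moments need no separate study.

Section~\ref{sec:AH} lists the facts that we quote about the operator, all of which are also inputs of \cite{KKY26}, and proves the two spectral theorems. Section~\ref{sec:Dir} treats the tail of $Z$ and the error made by cutting into blocks. Theorems~\ref{thm:WLLN}--\ref{thm:stable} are proved in Sections~\ref{sec:WLLN}--\ref{sec:stable}. No result of \cite{KKY26} is used.

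\medskip
\noindent\textbf{Notation.}
The relations $f\sim g$ and $f\ll g$ mean $f/g\to1$ and $f/g\to0$. Positive constants $c,C$ may change from line to line and may depend on fixed parameters such as $\alpha,p,\ve$. We often omit the argument $t$.

\section{The Anderson Hamiltonian on a finite interval}\label{sec:AH}

\subsection{The eigenvalue problem and the classical inputs}

Let $I$ be a bounded open interval, and let $q=\Xi'$ be the distributional derivative of a continuous function $\Xi$ on $\bar I$. For $f\in H_0^1(I)$, set
\[
\cQ(f):=\langle q,f^2\rangle-\|f'\|_2^2,\qquad \langle q,f^2\rangle:=-\int_I\Xi\,(f^2)' .
\]
The form $-\cQ$ is closed and bounded below, and the associated operator $-\partial_x^2-q$ has compact resolvent \cite{FN77}. To avoid minus signs, we work with the eigenvalues $\Lambda_1\ge\Lambda_2\ge\cdots$ of $\partial_x^2+q$. Let $(\varphi_k)$ be a corresponding orthonormal basis of eigenfunctions. Then $\Lambda_1=\max\{\cQ(f):\|f\|_2=1\}$, and since $\cQ(|f|)=\cQ(f)$ we may take $\varphi_1\ge0$.

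Unless stated otherwise, $q=\xi$, so that $\Xi$ is a Brownian motion. We write $\Lambda_k(I)$ to show the interval, and $\Lambda_k(\ell)$ when $I=(0,\ell)$, with $\Lambda_1(0):=-\infty$. The variable $\Lambda_1(I)$ increases with $I$ and depends only on the noise in $I$. Its law depends only on $|I|$.

We quote two further facts. The first is the Feynman--Kac formula \cite[Theorem~2.24]{GL21}, applied at time $2t$ to the operator $\frac12(-\partial_x^2-\xi)$. It gives, almost surely,
\begin{equation}\label{eq:FK}
Z_I(t):=\int_I\dE_x\bigl[e^{\xi(\omega_t)}\,;\,W[0,t]\subset I\bigr]\,dx
=\sum_{k\ge1}e^{t\Lambda_k(I)}\Bigl(\int_I\varphi_k\Bigr)^2 .
\end{equation}

The second is the formula behind the density of states \cite{FL60,Hal65,McK94}. For $a>0$,
\begin{equation}\label{eq:m}
\int_0^\infty\dP\bigl(\Lambda_1(y)\le a\bigr)\,dy=m(a):=\sqrt{2\pi}\int_0^\infty v^{-1/2}\exp\Bigl(2av-\frac{v^3}{6}\Bigr)\,dv .
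\end{equation}
Indeed, by Sturm oscillation theory, $\dP(\Lambda_1(y)\le a)=\dP(\zeta_a\ge y)$, where $\zeta_a$ is the first positive zero of a nontrivial solution of $f''+\xi f=af$ with $f(0)=0$, and $\dE\zeta_a=m(a)$. See \cite[Section~3, in particular (3.8)]{AD14}. Laplace's method at $v=2\sqrt a$ gives
\begin{equation}\label{eq:masymp}
m(a)\sim\frac{\pi}{\sqrt a}\exp\Bigl(\frac83a^{3/2}\Bigr),\qquad a\to\infty .
\end{equation}

\subsection{Sharp tail asymptotics for the principal eigenvalue}

\begin{theorem}\label{thm:tail}
For all $a>0$ and $0<r<\ell$,
\begin{equation}\label{eq:tail}
\frac{\ell-r}{\ell+m(a+\pi^2/r^2)}\le\dP\bigl(\Lambda_1(\ell)>a\bigr)\le\frac{\ell}{m(a)} .
\end{equation}
In particular, $\dP(\Lambda_1(\ell)>a)\sim\ell/m(a)$ if $a\to\infty$ and $a^{1/4}\ll\ell\ll m(a)$.
\end{theorem}

\begin{remark}
In \cite[Section~2.2]{KKY26}, the last assertion is proved for $a\exp(4(\log a)^2)\ll\ell\ll m(a)$.
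\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $P:=\dP(\Lambda_1(\ell)>a)$ and $G_a(y):=\dP(\Lambda_1(y)\le a)$. The function $G_a$ is nonincreasing and has integral $m(a)$. Since $(0,j\ell)$ contains $j$ disjoint intervals of length $\ell$, independence gives $G_a(j\ell)\le(1-P)^j$. Hence
\[
m(a)\le\ell\sum_{j\ge0}G_a(j\ell)\le\frac{\ell}{P},
\]
which is the upper bound.

For the lower bound, put $s:=\ell-r$, $a':=a+\pi^2/r^2$, and $I_j:=(js,js+\ell)$ for $j\ge0$. Let
\[
\chi_y(x):=\sqrt{2/r}\,\sin\bigl(\pi(x-y)/r\bigr)\1_{[y,y+r]}(x).
\]
For fixed $x$, the integrals of $\chi_y^2$, $\chi_y\chi_y'$ and $(\chi_y')^2$ over $y\in\bR$ are $1$, $0$ and $\pi^2/r^2$. So, for $f\in H_0^1(0,ks)$ with $\|f\|_2=1$, we have the IMS formula
\[
\int_\bR\cQ(f\chi_y)\,dy=\cQ(f)-\frac{\pi^2}{r^2},\qquad\int_\bR\|f\chi_y\|_2^2\,dy=1 .
\]
Consecutive windows $I_j$ overlap in length $r$, so each $f\chi_y$ belongs to $H_0^1(I_j)$ for some $j<k$. Therefore
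\[
\Lambda_1(ks)\le\max_{0\le j<k}\Lambda_1(I_j)+\frac{\pi^2}{r^2}.
\]
Let $K$ be the first $j\ge0$ with $\Lambda_1(I_j)>a$. We have shown that $\{K\ge k\}\subset\{\Lambda_1(ks)\le a'\}$. In particular $K<\infty$ almost surely, because $G_{a'}(y)\to0$ as $y\to\infty$. The intervals $(0,ks)$ and $I_k$ are disjoint, so
\[
1=\sum_{k\ge0}\dP(K=k)\le\sum_{k\ge0}G_{a'}(ks)\,P\le\Bigl(1+\frac{m(a')}{s}\Bigr)P .
\]
This proves \eqref{eq:tail}. For the last assertion, choose $a^{1/4}\ll r\ll\ell$. Then $(a')^{3/2}-a^{3/2}\to0$, and $m(a')\sim m(a)$ by \eqref{eq:masymp}.
\end{proof}

We will use the upper bound in the following form.

\begin{corollary}\label{cor:exp}
There is an absolute constant $C$ such that, for all $\ell,s\ge1$ and $a\in\bR$,
\begin{align}
\dP\bigl(\Lambda_1(\ell)>a\bigr)&\le C\ell s\,e^{s^3/48-sa},\label{eq:weak}\\
\dE e^{s\Lambda_1(\ell)}&\le C\ell s^4e^{s^3/48}.\label{eq:strong}
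\end{align}
\end{corollary}

\begin{proof}
The bound \eqref{eq:weak} is trivial for $a\le0$. For $a>0$, substitute $v=s/2+y$ in \eqref{eq:m}. The exponent becomes
\[
sa-\frac{s^3}{48}+y\Bigl(2a-\frac{s^2}{8}\Bigr)-\frac{sy^2}{4}-\frac{y^3}{6}.
\]
Keep only the half of the range $|y|\le\frac14s^{-1/2}$ on which the term linear in $y$ is nonnegative. There the last two terms are bounded and $0<v\le s$. Thus $m(a)\ge cs^{-1}e^{sa-s^3/48}$, and \eqref{eq:weak} follows from \eqref{eq:tail}.

For \eqref{eq:strong}, apply \eqref{eq:weak} with $s+s^{-2}$ in place of $s$. Since $(s+s^{-2})^3\le s^3+7$,
\[
\dE e^{s\Lambda_1}\le1+s\int_0^\infty e^{sa}\,\dP(\Lambda_1>a)\,da\le1+C\ell s^2e^{s^3/48}\int_0^\infty e^{-a/s^2}\,da .\qedhere
\]
\end{proof}

\subsection{The spectral gap and the \texorpdfstring{$L^1$}{L1} norm of the ground state}

The event $\{\Lambda_1>a\}$ has exponential cost $\frac83a^{3/2}$. The next theorem describes the top of the spectrum outside an event of strictly larger cost.

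\begin{theorem}\label{thm:shape}
For every $\ve>0$ there is $\delta\in(0,1)$ with the following property. Let $a\to\infty$, and let $\ell\ge1$ satisfy $\log\ell=o(a^{3/2})$. For large $a$, outside an event of probability at most $\exp(-(\frac83+\delta)a^{3/2})$,
\[
\Lambda_1(\ell)\ge(1-\delta)a\quad\Longrightarrow\quad
\Lambda_2(\ell)\le(1-2\delta)a\ \text{ and }\ \Bigl|a^{1/4}\|\varphi_1\|_1-\frac{\pi}{\sqrt2}\Bigr|\le\ve .
\]
\end{theorem}

\begin{remark}
The corresponding auxiliary result in \cite[Section~2.3]{KKY26} also allows $\log\ell$ of order $a^{3/2}$. We do not recover that range. The limit theorems need only $\log\ell$ of order $\sqrt a$.
\end{remark}

Call a potential $q$ on $I$ \emph{$\delta$-admissible} if $q=V+w+\beta''$, where $\beta\in C^1(\bar I)$ and
\begin{equation}\label{eq:adm}
\|V\|_2^2\le\frac{16}{3}+8\delta,\qquad\|w\|_\infty,\ \|\beta\|_\infty,\ \|\beta'\|_\infty\le\delta .
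\end{equation}
We first show that weak white noise is admissible with high probability. The rest of the proof is deterministic.

\begin{lemma}\label{lem:noise}
Fix $\delta\in(0,1)$. Let $N\to\infty$, and let $|I|\ge1$ satisfy $\log|I|=o(N)$. For large $N$, the potential $N^{-1/2}\xi$ is $\delta$-admissible on $I$ outside an event of probability at most $e^{-(8/3+\delta)N}$.
\end{lemma}

\begin{proof}
Divide $I$ into $k=e^{o(N)}$ cells of a common length $h\in[\delta^2/40,\delta^2/20]$. Let $b$ be $N^{-1/2}\Xi$ minus its linear interpolation between the endpoints of the cells. On each cell, $\sqrt N\,b$ is a Brownian bridge, so
\[
\dP\bigl(\|b\|_\infty>\delta/3\bigr)\le2k\exp\Bigl(-\frac{2N\delta^2}{9h}\Bigr)\le2ke^{-4N}.
\]
The slopes of the interpolation are $g_j/\sqrt{Nh}$, with $g_1,\dots,g_k$ independent standard Gaussians. Write this step function as $V+w_0$, where $V$ retains the slopes of absolute value greater than $\delta/3$. Then
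\[
N^{-1/2}\xi=V+w_0+b',\qquad\|w_0\|_\infty\le\frac\delta3,\qquad
N\|V\|_2^2=\sum_{j=1}^kg_j^2\,\1\bigl\{|g_j|>\tfrac\delta3\sqrt{Nh}\bigr\}.
\]
For fixed $\theta\in(0,\frac12)$, it follows that
\[
\dE e^{\theta N\|V\|_2^2}\le\Bigl(1+\dE\bigl[e^{\theta g_1^2}\,;\,|g_1|>\tfrac\delta3\sqrt{Nh}\bigr]\Bigr)^k\le(1+Ce^{-cN})^k\longrightarrow1 .
\]
Choose $\theta$ with $\theta(\frac{16}3+8\delta)=\frac83+2\delta$. By Markov's inequality, the bound on $V$ in \eqref{eq:adm} fails with probability at most $2e^{-(8/3+2\delta)N}$. The two exceptional probabilities add up to at most $e^{-(8/3+\delta)N}$ for large $N$.

Finally, suppose that $\|b\|_\infty\le\delta/3$, and let $\beta(x):=\int_{\inf I}^xe^{y-x}b(y)\,dy$. Then $\beta'+\beta=b$, $\|\beta\|_\infty\le\delta/3$, and $\|\beta'\|_\infty\le2\delta/3$. Since $b'=\beta''+\beta'$, we may take $w:=w_0+\beta'$.
\end{proof}

The next lemma is a sum-of-squares form of Keller's inequality $\Lambda_1^{3/2}\le\frac3{16}\|V\|_2^2$ for the potential $V$ \cite{Kel61}, normalized at $\Lambda_1=1$. We claim no novelty for the identity. The square is completed in the manner of Bogomolny \cite{Bog76}, and Benguria and Loss \cite{BL04} used the primitive of $f^2$ to prove Keller's inequality. General stability theorems for that inequality are in \cite{CFL14}, but we will not need them.

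\begin{lemma}\label{lem:squares}
Let $V\in L^2(I)$, let $f\in H_0^1(I)$ with $\|f\|_2=1$, and set
\[
F(x):=-1+2\int_{\inf I}^xf^2,\qquad D(f):=\|f'+Ff\|_2 .
\]
Then
\begin{gather}
\int_IVf^2-\|f'\|_2^2=\frac13+\frac18\|V\|_2^2-\frac18\|V-4f^2\|_2^2-D(f)^2,\label{eq:squares}\\
F'\le1-F^2+4D(f)\quad\text{on }I.\label{eq:ode}
\end{gather}
\end{lemma}

\begin{proof}
The function $F$ increases from $-1$ to $1$, with $F'=2f^2$. Hence $\int2Fff'=-2\int f^4$ and $\int F^2f^2=\frac12\int_{-1}^1y^2\,dy=\frac13$. This gives $D(f)^2=\|f'\|_2^2-2\int f^4+\frac13$, and \eqref{eq:squares} follows by expanding $\|V-4f^2\|_2^2$. The function $F'+F^2$ equals $1$ at the left endpoint and has derivative $4f(f'+Ff)$. So \eqref{eq:ode} follows from the Cauchy--Schwarz inequality.
\end{proof}

On the whole line, both squares in \eqref{eq:squares} vanish for $F=\tanh$, $f=2^{-1/2}\sech$ and $V=2\sech^2$. In that case $\|V\|_2^2=\frac{16}3$, $\Lambda_1=1$ and $\|f\|_1=\pi/\sqrt2$. This explains the constants in \eqref{eq:adm} and in the next lemma.

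\begin{lemma}\label{lem:det}
For every $\ve>0$ there is $\delta\in(0,\frac14)$ such that the following holds on every bounded interval. If $q$ is $\delta$-admissible and $\Lambda_1\ge1-\delta$, then $\Lambda_2\le1-2\delta$ and $\bigl|\|\varphi_1\|_1-\pi/\sqrt2\bigr|\le\ve$.
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Let $f\in H_0^1(I)$ with $\|f\|_2=1$. Since $|F|\le1$, we have $\|f'\|_2\le1+D(f)$, and so
\[
|\langle w+\beta'',f^2\rangle|\le\delta+2\delta\|f'\|_2\le4\delta+\delta D(f)^2 .
\]
If $\cQ(f)\ge1-2\delta$, then \eqref{eq:squares} and \eqref{eq:adm} give
\[
\frac18\|V-4f^2\|_2^2+\frac12D(f)^2\le\frac18\Bigl(\|V\|_2^2-\frac{16}3\Bigr)+6\delta\le7\delta .
\]
Thus, for every such $f$,
\begin{equation}\label{eq:near}
\|V-4f^2\|_2=O(\sqrt\delta),\qquad D(f)=O(\sqrt\delta),\qquad\|V\|_2^2=\frac{16}3+O(\delta).
\end{equation}

\emph{The gap.} Suppose that $\Lambda_2>1-2\delta$. Then \eqref{eq:near} applies to $\varphi_1$, $\varphi_2$ and $f_\pm:=(\varphi_1\pm\varphi_2)/\sqrt2$, so the squares of all four functions are close to $V/4$. It follows that
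\[
O(\delta)=\|f_+^2-f_-^2\|_2^2=4\int_I\varphi_1^2\varphi_2^2=\frac14\|V\|_2^2+O(\sqrt\delta)=\frac43+O(\sqrt\delta),
\]
which is impossible for small $\delta$.

\emph{The lower bound on the norm.} From now on let $f=\varphi_1=\sqrt{F'/2}$. By \eqref{eq:ode} and \eqref{eq:near}, $F'\le1-F^2+\eta$ with $\eta:=C\sqrt\delta$. The substitution $y=F(x)$ gives
\begin{align}
\int_If&=\frac1{\sqrt2}\int_I\sqrt{F'}\ge\frac1{\sqrt2}\int_{-1}^1\frac{dy}{\sqrt{1-y^2+\eta}},\label{eq:L1}\\
4\int_If^3&=\sqrt2\int_I(F')^{3/2}\le\sqrt2\int_{-1}^1\sqrt{1-y^2+\eta}\,dy .\label{eq:L3}
\end{align}
Both right-hand sides tend to $\pi/\sqrt2$ as $\delta\to0$. In particular, \eqref{eq:L1} is the required lower bound.

\emph{The upper bound on the norm.} We integrate the eigenvalue equation, using the factor $e^{-\beta}$ to remove the rough term as in \cite{HaL15}. Put $\psi:=f'+\beta'f$. The weak form of $f''+qf=\Lambda_1f$ says that
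\[
\psi'=(\Lambda_1-V-w)f+\beta'f'\in L^2(I).
\]
Thus $\psi$ and $f'$ are continuous on $\bar I$, and
\[
(e^{-\beta}\psi)'=e^{-\beta}\bigl(\Lambda_1-w-(\beta')^2-V\bigr)f .
\]
Since $f\ge0$ vanishes on $\partial I$, we have $\psi\ge0$ at the left endpoint and $\psi\le0$ at the right endpoint. The integral of the last display over $I$ is therefore nonpositive. As $\Lambda_1-w-(\beta')^2\ge1-3\delta$, we obtain
\[
(1-3\delta)e^{-2\delta}\int_If\le\int_I|V|f\le4\int_If^3+\|V-4f^2\|_2 .
\]
By \eqref{eq:near} and \eqref{eq:L3}, this gives $\|f\|_1\le\pi/\sqrt2+\ve$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $N:=a^{3/2}$, and let $\hat\xi$ be the derivative of the Brownian motion $y\mapsto a^{1/4}\Xi(y/\sqrt a)$. If $f(x)=a^{1/4}g(\sqrt a\,x)$, then
\[
\|g\|_2=\|f\|_2,\qquad\|g\|_1=a^{1/4}\|f\|_1,\qquad\langle N^{-1/2}\hat\xi,g^2\rangle-\|g'\|_2^2=a^{-1}\cQ(f).
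\]
Take $\delta$ from Lemma~\ref{lem:det}, and apply Lemmas~\ref{lem:noise} and~\ref{lem:det} to $N^{-1/2}\hat\xi$ on $(0,\sqrt a\,\ell)$.
\end{proof}

\section{The Dirichlet PAM on a finite interval}\label{sec:Dir}

By \eqref{eq:FK} and Parseval's identity $\sum_k(\int_I\varphi_k)^2=|I|$,
\begin{equation}\label{eq:parseval}
Z_I\le|I|e^{t\Lambda_1},\qquad0\le Z_I-\|\varphi_1\|_1^2e^{t\Lambda_1}\le|I|e^{t\Lambda_2}.
\end{equation}
The first inequality and \eqref{eq:strong} give, for $p>0$, $pt\ge1$ and $|I|\ge1$,
\begin{equation}\label{eq:upper}
\dE Z_I^p\le C|I|^{p+1}t^4e^{p^3t^3/48}.
\end{equation}

From now on, $L$, $n$ and $\ell$ are as in \eqref{eq:L} and \eqref{eq:blocks}, and $Z:=Z_{(0,\ell)}(t)$. For $p>0$ define
\[
n_p:=\ell^{-1}e^{p^3t^3/24},\qquad M_p:=t^{1-p}e^{p^3t^3/48}.
\]
Then $n_\alpha=n$. By \eqref{eq:B}, there are constants $c_p>0$ such that
\begin{equation}\label{eq:scales}
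B_p^p/n_p=c_p\,\ell M_p,\qquad\text{and in particular}\qquad B_\alpha^\alpha=c_\alpha LM_\alpha .
\end{equation}

\begin{proposition}\label{prop:Z}
Let $p>0$. For every $x>0$,
\begin{equation}\label{eq:Ztail}
\lim_{t\to\infty}n_p\,\dP(Z>xB_p)=x^{-p}.
\end{equation}
Moreover, there are $C$ and $t_0$ such that
\begin{equation}\label{eq:Zunif}
n_p\,\dP(Z>xB_p)\le Cx^{-p}\qquad\text{for all }x>0\text{ and }t\ge t_0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\Lambda_k=\Lambda_k(\ell)$, and set
\[
a:=\frac{p^2t^2}{16},\qquad N:=a^{3/2},\qquad\kappa:=\frac{\pi^2}{2\sqrt a},\qquad X:=\kappa e^{t\Lambda_1}.
\]
In this notation,
\[
pt=4\sqrt a,\qquad n_p\ell=e^{8N/3},\qquad\ell=e^{o(N)},\qquad B_p^p=\kappa^p\,\frac{\sqrt a}{\pi}\,e^{4N}.
\]

\emph{Step 1: both claims hold for $X$.} The event $\{X>xB_p\}$ equals $\{\Lambda_1>a_x\}$, where
\[
a_x:=a+\frac1{4\sqrt a}\log\frac{x^p\sqrt a}{\pi}.
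\]
For fixed $x$, Taylor's formula gives $\frac83a_x^{3/2}=\frac83N+\log(x^p\sqrt a/\pi)+o(1)$. Hence $m(a_x)\sim x^pe^{8N/3}$ by \eqref{eq:masymp}, and Theorem~\ref{thm:tail} yields $n_p\dP(X>xB_p)\to x^{-p}$. For arbitrary $x>0$, \eqref{eq:weak} with $s=4\sqrt a$ gives
\[
n_p\,\dP(X>xB_p)\le Ce^{8N/3}\sqrt a\;e^{4N/3-4N}\frac{\pi}{x^p\sqrt a}\le Cx^{-p}.
\]

\emph{Step 2: $Z$ is close to $X$.} Fix $\ve\in(0,1)$ and let $E:=\{|Z/X-1|>\ve\}$. We claim that
\begin{equation}\label{eq:eta}
\eta_t:=n_pB_p^{-p}\,\dE\bigl[(\ell e^{t\Lambda_1})^p\,;\,E\bigr]\longrightarrow0 .
\end{equation}
Put $\Theta:=\Lambda_1/a-1$. Then $\eta_t=e^{8N/3+o(N)}\,\dE[e^{4N\Theta};E]$, so it is enough to bound the last expectation by $Ce^{-(8/3+c)N}$.

Apply Theorem~\ref{thm:shape} with $\ve/4$ in place of $\ve$. Let $\delta$ and $E_0$ be the resulting constant and exceptional event, and put $\rho:=\delta/8$. On $\{|\Theta|\le\rho\}\setminus E_0$, \eqref{eq:parseval} gives, for large $t$,
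\[
\Bigl|\frac ZX-1\Bigr|\le\Bigl|\frac{\|\varphi_1\|_1^2}{\kappa}-1\Bigr|+\frac\ell\kappa\,e^{-\delta ta}\le\frac\ve2+\frac\ve2 .
\]
Therefore
\[
\dE\bigl[e^{4N\Theta}\,;\,E,\ |\Theta|\le\rho\bigr]\le e^{4N\rho}\,\dP(E_0)\le e^{-(8/3+\delta/2)N}.
\]
For $|\Theta|>\rho$ we use Chernoff's bound. For fixed $\theta>0$, \eqref{eq:strong} with $s=4\theta\sqrt a$ gives
\[
\dE e^{4\theta N\Theta}\le\exp\bigl((\tfrac43\theta^3-4\theta+o(1))N\bigr).
\]
At $\theta=1\pm\rho/2$ we have $\frac43\theta^3-4\theta=-\frac83+\rho^2\pm\frac16\rho^3$. Hence, for large $t$,
\[
\dE\bigl[e^{4N\Theta}\,;\,\pm\Theta>\rho\bigr]\le e^{-2\rho^2N}\,\dE e^{4(1\pm\rho/2)N\Theta}\le e^{-(8/3+\rho^2/2)N}.
\]
This proves \eqref{eq:eta}.

\emph{Step 3: conclusion.} For large $t$, both $X$ and $Z$ are at most $\ell e^{t\Lambda_1}$. By Markov's inequality on $E$, for all $x>0$,
\[
n_p\dP\bigl((1-\ve)X>xB_p\bigr)-\frac{\eta_t}{x^p}\le n_p\dP(Z>xB_p)\le n_p\dP\bigl((1+\ve)X>xB_p\bigr)+\frac{\eta_t}{x^p}.
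\]
With $\ve=\frac12$, Step~1 gives \eqref{eq:Zunif}. Letting $t\to\infty$ and then $\ve\to0$ gives \eqref{eq:Ztail}.
\end{proof}

Since $\dE Z^p\ge B_p^p\,\dP(Z>B_p)$, we deduce from \eqref{eq:upper}--\eqref{eq:Ztail} that, for each $p>0$ and large $t$,
\begin{equation}\label{eq:moments}
\dE Z^p\ge c\,\ell M_p\qquad\text{and}\qquad\dE Z^p=\exp\Bigl(\frac{p^3t^3}{48}+O(t)\Bigr).
\end{equation}

We now cut $Q_L$ at the points $x_j:=-L/2+j\ell$, $0\le j\le n$, and set
\[
Z_j:=Z_{(x_{j-1},x_j)}(t),\qquad\tilde U:=\sum_{j=1}^nZ_j,\qquad R:=U-\tilde U\ge0 .
\]
The $Z_j$ are independent copies of $Z$. One estimate on $R$ will serve for all three theorems. We recall the von Bahr--Esseen inequality \cite{vBE65}: for independent centered variables $S_j$ and $1\le p\le2$,
\begin{equation}\label{eq:vBE}
\dE\Bigl|\sum_jS_j\Bigr|^p\le2\sum_j\dE|S_j|^p .
\end{equation}

\begin{lemma}\label{lem:R}
As $t\to\infty$, we have $\dE R^p=o(LM_p)$ for $0<p\le1$, and $\dE|R-\dE R|^p=o(LM_p)$ for $1<p\le2$.
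\end{lemma}

\begin{proof}
The variable $R$ is the contribution to $U=\int_{Q_L}\dE_x[e^{\xi(\omega_t)}]\,dx$ of the paths that visit some $x_j$ by time $t$. For large $t$, the intervals $J_j:=(x_j-t^3,x_j+t^3)$ are disjoint. Let $S_j$ be the contribution of the paths that visit $x_j$ and stay in $J_j$, and write
\[
R=\sum_{j=0}^nS_j+T .
\]
Each $S_j$ depends only on the noise in $J_j$, so the $S_j$ are independent. Also $0\le S_j\le Z_{J_j}$. By \eqref{eq:upper} and $n\le Le^{-t}$,
\[
\sum_{j=0}^n\dE S_j^p\le Cn\,t^{3p+7}e^{p^3t^3/48}=o(LM_p).
\]
This gives the stated bounds for $\sum_jS_j$, by subadditivity of $x^p$ when $p\le1$ and by \eqref{eq:vBE} when $p>1$.

As $LM_p\to\infty$, it remains to show that $\dE T^2\to0$. A path that contributes to $T$ has a range of length at least $t^3$. It therefore moves at least $t^3/2$ away from its starting point, which has probability at most $2e^{-t^5/16}$. By the Cauchy--Schwarz inequality and stationarity,
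\[
\dE T^2\le2L^2e^{-t^5/16}\,\dE\,\dE_0e^{2\xi(\omega_t)}=2L^2e^{-t^5/16}\,\dE_0e^{2\|\omega_t\|_2^2}.
\]
We bound the last factor by the usual subadditivity argument (see \cite{Che10}). Split $[0,t]$ into $k:=\lceil t^3\rceil$ equal parts, with occupation densities $\omega^{(1)},\dots,\omega^{(k)}$. Then $\|\omega_t\|_2^2\le\sum_ik\|\omega^{(i)}\|_2^2$. The terms of this sum are independent, and by scaling each has the law of $(t^3/k)^{1/2}\|\omega_1\|_2^2$. By \eqref{eq:expmom},
\[
\dE_0e^{2\|\omega_t\|_2^2}\le\bigl(\dE_0e^{2\|\omega_1\|_2^2}\bigr)^k=e^{O(t^3)}.
\]
Since $L=e^{O(t^3)}$, we conclude that $\dE T^2\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:WLLN}}\label{sec:WLLN}

In this section and the next, we apply the same classical moment criteria as \cite{KKY26}. Let $\alpha>1$ and $p:=\min(\alpha,2)$. By \eqref{eq:vBE}, \eqref{eq:moments} and $\log n=\alpha^3t^3/24+O(t)$,
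\[
\dE\Bigl|\frac{\tilde U}{\dE\tilde U}-1\Bigr|^p\le\frac{Cn\,\dE Z^p}{(n\,\dE Z)^p}
=\exp\Bigl(\frac{(p-1)(p^2+p-2\alpha^3)}{48}\,t^3+O(t)\Bigr).
\]
This tends to zero because $1<p\le\alpha$. Moreover, $\dE\tilde U\ge cLM_1$ by \eqref{eq:moments}, so Lemma~\ref{lem:R} gives $\dE R=o(\dE\tilde U)$. Hence $\dE U\sim\dE\tilde U$ and $R/\dE U\to0$ in $L^1$. It follows that $U/\dE U\to1$ in probability.\qed

\section{Proof of Theorem~\ref{thm:CLT}}\label{sec:CLT}

Let $\alpha>2$. By \eqref{eq:moments}, $(\dE Z)^2=o(\dE Z^2)$, so $\Var Z\sim\dE Z^2$. The Lyapunov ratio of order $\alpha$ therefore satisfies
\[
\frac{n\,\dE|Z-\dE Z|^\alpha}{(n\Var Z)^{\alpha/2}}\le\exp\Bigl(-\frac{\alpha(\alpha+1)(\alpha-2)^2}{48}\,t^3+O(t)\Bigr)\longrightarrow0 .
\]
By Lyapunov's theorem, $(\tilde U-\dE\tilde U)/(\Var\tilde U)^{1/2}$ converges in law to $\mathcal N(0,1)$. Moreover, $\Var\tilde U\ge cLM_2$ by \eqref{eq:moments}, so Lemma~\ref{lem:R} gives $\Var R=o(\Var\tilde U)$. Hence $\Var U\sim\Var\tilde U$ and $(R-\dE R)/\sqrt{\Var U}\to0$ in $L^2$. Slutsky's theorem completes the proof.\qed

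\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

Let $0<\alpha<2$, and define
\[
Y:=\frac{Z_1}{B_\alpha},\qquad Y':=\frac1{B_\alpha}\int_{x_0}^{x_1}u(t,x)\,dx,\qquad
\tau(x):=\begin{cases}0,&\alpha<1,\\ x\1_{\{x\le1\}},&\alpha=1,\\ x,&\alpha>1.\end{cases}
\]
Then $Y'\ge Y$, and stationarity gives
\begin{equation}\label{eq:centering}
\frac{LA}{B_\alpha}=n\,\dE\tau(Y'),\qquad\frac{\dE R}{B_\alpha}=n\,\dE(Y'-Y).
\end{equation}
We first find the limit of the block sum and then compare it with $U$.

\begin{proposition}\label{prop:stable}
The characteristic function of $\tilde U/B_\alpha-n\,\dE\tau(Y)$ converges pointwise to $e^{\Psi_\alpha}$.
\end{proposition}

\begin{proof}
Fix $z\in\bR$ and let $g(x):=e^{izx}-1-iz\tau(x)$ for $x\ge0$. We have $|g(x)|\le C\min(x^{p_1},x^{p_2})$ with $p_1<\alpha<p_2$, where $(p_1,p_2)$ is $(0,1)$, $(0,2)$ or $(1,2)$ in the three cases. By \eqref{eq:Zunif},
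\[
n\,\dE\bigl[|g(Y)|\,;\,2^k<Y\le2^{k+1}\bigr]\le C\min\bigl(2^{k(p_1-\alpha)},2^{k(p_2-\alpha)}\bigr),
\]
which is summable over $k\in\mathbb Z$. On each interval $(2^k,2^{k+1}]$, the function $g$ is bounded and continuous, and the measure $n\dP(Y\in dx)$ converges weakly to $\alpha x^{-\alpha-1}dx$ by \eqref{eq:Ztail}. Dominated convergence in $k$ gives
\begin{equation}\label{eq:levy}
n\,\dE g(Y)\longrightarrow\int_0^\infty\bigl(e^{izx}-1-iz\tau(x)\bigr)\frac{\alpha\,dx}{x^{\alpha+1}}=\Psi_\alpha(z).
\end{equation}
The last equality is the classical evaluation of the one-sided stable exponent (see \cite[Lemma~14.11]{Sat99}).

Let $\phi:=\dE e^{izY}$, and choose $\frac12<\gamma<\min(1,1/\alpha)$. By \eqref{eq:Zunif},
\[
|\phi-1|\le C\,\dE(Y\wedge1)\le C\int_0^1\dP(Y>x)^\gamma\,dx\le Cn^{-\gamma}.
\]
Thus $n|\phi-1|^2\to0$, and so $n\log\phi=n(\phi-1)+o(1)$. The characteristic function in question is therefore
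\[
\phi^n\exp\bigl(-izn\,\dE\tau(Y)\bigr)=\exp\bigl(n\,\dE g(Y)+o(1)\bigr),
\]
and \eqref{eq:levy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Proposition~\ref{prop:stable}, \eqref{eq:centering} and Slutsky's theorem, it suffices to show that
\begin{equation}\label{eq:last}
\frac{R}{B_\alpha}-n\bigl(\dE\tau(Y')-\dE\tau(Y)\bigr)\longrightarrow0\quad\text{in probability}.
\end{equation}
The left-hand side is $R/B_\alpha$ if $\alpha<1$, and $(R-\dE R)/B_\alpha$ if $\alpha>1$. In both cases, its absolute moment of order $\alpha$ tends to zero by Lemma~\ref{lem:R} and \eqref{eq:scales}.

If $\alpha=1$, the same lemma gives $n\,\dE(Y'-Y)=\dE R/B_1\to0$. In particular $R/B_1\to0$ in probability. Write $\tau(x)=(x\wedge1)-\1_{\{x>1\}}$. For $\eta\in(0,1)$, Markov's inequality gives
\begin{align*}
n\bigl|\dE\tau(Y')-\dE\tau(Y)\bigr|&\le n\,\dE(Y'-Y)+n\,\dP(Y\le1<Y')\\
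&\le(1+\eta^{-1})\,n\,\dE(Y'-Y)+n\,\dP(1-\eta<Y\le1).
\end{align*}
By \eqref{eq:Ztail}, the right-hand side tends to $\eta/(1-\eta)$. Letting $\eta\to0$ proves \eqref{eq:last}.
\end{proof}

\end{document}
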